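\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ex}[equation]{Example}
\newtheorem{defin}{Definition}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathcal Q}
\def\g{\mathfrak g}
\def\pd{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title{Complex submanifolds of projective space of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension and codimension, the complex submanifolds of projective space whose standard embedding $\Pi$ into Hermitian matrices satisfies $\Delta\Pi=A\Pi+B$. They are the open subsets of canonically embedded Hermitian symmetric spaces. We also determine all smooth projective curves and all smooth complete intersections of finite type, with no bound on the type.
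\end{abstract}

\tableofcontents

\section{Introduction}

This article classifies the complex submanifolds of projective space on which the Laplacian takes Hermitian quadrics to Hermitian quadrics. In the language of submanifolds of finite type, these are the solutions of $\Delta\Pi=A\Pi+B$. They turn out to be Hermitian symmetric, and neither compactness nor completeness has to be assumed. The main step is homogeneity. The coefficients of the equation are linear vector fields tangent to the submanifold, and they generate a transitive group. One of these fields then forces the group to be closed under taking adjoints.

A second result concerns arbitrary finite type. A smooth projective curve of finite type is a Veronese curve. A smooth complete intersection of finite type is a linear space or a standard quadric.

The classifications known to us, due to Ros and Udagawa, cover compact submanifolds of type one and two; see subsection \ref{history}. The general problem, whether every compact complex submanifold of finite type is homogeneous, is not settled here.

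The two results are independent. A reader who knows the subject can find the first in theorem \ref{main}, and the second in theorems \ref{curves} and \ref{ci}.

Section \ref{basic} fixes the notation and gives a test for infinite type.

Section \ref{s_curves} applies the test to curves, and section \ref{general} to complete intersections.

Section \ref{lie} constructs the Lie algebra, and section \ref{unitary} passes to a group of unitary transformations. In both we allow the Laplacian of a K\"ahler metric other than the induced one.

Section \ref{examples} describes earlier work and lists the examples.

Section \ref{final} completes the classification. As an application, a polarized compact K\"ahler manifold is Hermitian symmetric as soon as its Laplacian commutes with the Berezin transform of one very ample power.

\section{Basic definitions}\label{basic}

Let $V$ be a finite dimensional Hermitian vector space. For $x\in V$ write $x^*\in V^*$ for the scalar product with $x$. Throughout, $X\subset\P(V)$ is a connected, locally closed complex submanifold of dimension $n\ge1$. Replacing $V$ by a subspace, we assume that $X$ lies in no hyperplane. We write $\hat X\subset V\setminus\{0\}$ for its cone and $\hat T_x\subset V$ for the tangent space of the cone at $x$.

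The standard embedding of projective space into Hermitian matrices is
\[
\Pi([x])=\frac{x\otimes x^*}{|x|^2}.
\]
The functions $\tr(C\Pi)$ on $X$, for $C\in\End V$, are the \textbf{Hermitian quadrics}. They form a vector space $\Q$, which contains the constants.

For a K\"ahler metric $g$ on $X$ put $\Box_g=\sum g^{i\bar j}\pd_i\pd_{\bar j}$. This is the Laplacian up to a constant factor. We denote by $h$ the metric induced by the Fubini--Study metric, and put $\Box=\Box_h$.

\begin{defin}
The submanifold $X$ is of \textbf{finite type} if $q(\Box)\Pi=0$ for some nonzero polynomial $q$. It is of \textbf{linear type} if $\Box\Q\subset\Q$.
\end{defin}

For compact $X$, finite type means that $\Pi$ is a finite sum of matrix valued eigenfunctions. The number of distinct nonzero eigenvalues that occur is the \textbf{type}. Linear type is the equation $\Delta\Pi=A\Pi+B$, where $A$ is a linear operator on the space of matrices and $B$ is a constant matrix. It implies finite type.

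We shall treat $x$ and $x^*$ as independent variables. Put
\[
Y=\{[x^*]:[x]\in X\}\subset\P(V^*).
\]
The points $([x],[x^*])$ form the \textbf{diagonal} of $X\times Y$. It is a maximal totally real submanifold, so an identity between meromorphic functions which holds on the diagonal holds everywhere. We call this principle \textbf{polarization}.

Take local holomorphic lifts $x(u)$ and $y(w)$ of $X$ and $Y$. Write $\pd_i=\pd/\pd u_i$, $\pd'_j=\pd/\pd w_j$ and
\[
\kappa=y(x),\qquad h_{ij}=\pd_i\pd'_j\log\kappa,\qquad
\xi_i=\pd_ix-\frac{\pd_i\kappa}{\kappa}x,\qquad
\eta_j=\pd'_jy-\frac{\pd'_j\kappa}{\kappa}y .
\]
On the diagonal $(h_{ij})$ is the induced metric, and the $\xi_i$ are a basis of $\hat T_x\cap x^\perp$. The map $\Pi$ extends as $x\otimes y/\kappa$, and $\pd_i\Pi=\xi_i\otimes y/\kappa$. Differentiating once more, we get on the diagonal
\begin{equation}\label{box}
\Box_g\Pi=\frac1\kappa\sum g^{ij}\,\xi_i\otimes\eta_j-\tau\Pi,
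\qquad \tau=\sum g^{ij}h_{ij}>0 .
\end{equation}
For $g=h$ we have $\tau=n$, and \eqref{box} is an identity of meromorphic functions on $X\times Y$.

\begin{defin}
Let $X$ be compact. Put $D=\{\kappa=0\}\subset X\times Y$, and let $\Sigma$ be the closure of the zero set of $\det(h_{ij})$ in the complement of $D$.
\end{defin}

The fibre $D_y$ of $D$ over $y\in Y$ is a hyperplane section of $X$. The hypersurfaces $D$ and $\Sigma$ miss the diagonal. Hence none of their components is pulled back from a factor, and each component dominates both $X$ and $Y$. Both hypersurfaces are preserved by the conjugation which exchanges the two factors.

\begin{lem}\label{poles}
Let $X$ be compact, and let $t$ be a local equation of a component of $\Sigma$ at a general point. Suppose that $(h_{ij})$ has corank one there, and that $dt$ vanishes neither on its kernel in $TX$ nor on its kernel in $TY$. Then $X$ is not of finite type.
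\end{lem}

\begin{proof}
Let $\nu\ge1$ be the order of $\det(h_{ij})$ along $t=0$. The adjugate matrix has rank one on $t=0$, so
\[
\Box=t^{-\nu}\sum\big(a^ib^j+O(t)\big)\pd_i\pd'_j,
\]
where $a$ and $b$ span the two kernels. If $f$ has leading term $f_0t^{-k}$ with $k\geq1$, then $\Box f$ has the nonzero leading term
\[
k(k+1)\,dt(a)\,dt(b)\,f_0\,t^{-k-2-\nu}.
\]
Now $\Pi$ is regular at our point. The tensors $\xi_i\otimes\eta_j$ are linearly independent, so by \eqref{box} $\Box\Pi$ has a pole. Thus the orders of the poles of $\Pi,\Box\Pi,\Box^2\Pi,\dots$ strictly increase. By polarization there is no relation $q(\Box)\Pi=0$ on $X$.
\end{proof}

\section{Curves of finite type}\label{s_curves}

\begin{ex}[Veronese curve]\label{veronese}
Embed $\P^1$ in $\P^d$ by the orthonormal coordinates $\binom dj^{1/2}u^j$, so that $\kappa=(1+uw)^d$. The induced metric is round, and $\Q$ is the span of the spherical harmonics of degree at most $d$. Hence the curve is of linear type, and its type is $d$.
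\end{ex}

\begin{theo}\label{curves}
A compact curve $X\subset\P(V)$ of finite type is unitarily equivalent to a Veronese curve.
\end{theo}

\begin{proof}
Each component of $D$ or $\Sigma$ dominates both factors. So at its general point a local equation $t$ has $\pd t\ne0$ and $\pd't\ne0$. By lemma \ref{poles}, $\Sigma$ is empty.

Fix a general $y\in Y$ and consider the meromorphic function $z=\pd'\log\kappa$ on $X$. It has a simple pole at each point of $D_y$. Elsewhere its derivative is $h_{11}\neq0$. Thus $z:X\to\P^1$ is unramified, and so it is an isomorphism. In particular $D_y$ is a single point.

By symmetry, $D$ is a curve of bidegree $(1,1)$ in $\P^1\times\P^1$. It is invariant under conjugation and misses the diagonal, so it is defined by a definite Hermitian form. For a suitable coordinate and lift we get $\kappa=(1+uw)^d$. This determines the embedding up to a unitary map.
\end{proof}

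\section{General remarks}\label{general}

In higher dimension a kernel of $(h_{ij})$ might be tangent to $\Sigma$. In this section $X$ is compact, and we exclude such tangency under an assumption on the hyperplane sections.

\subsection{Projection to a tangent space}

Restricting the linear form $x$ to the tangent space of the cone $\hat Y$ at $y$ defines a rational map
\[
\Phi(x,y)=\big([\kappa:\pd'_1\kappa:\dots:\pd'_n\kappa],\,y\big)
\]
from $X\times Y$ to a $\P^n$-bundle over $Y$. It is regular outside $D$. For fixed $y$ it gives
\[
\Phi_y:X\setminus D_y\longrightarrow\C^n,\qquad z_j=\pd'_j\log\kappa ,
\]
with Jacobian matrix $(h_{ij})$. Geometrically, this is the orthogonal projection to an embedded tangent space of $X$.

\begin{prop}\label{finite}
Suppose that every hyperplane section of $X$ has finite singular locus. Then $\Phi_y$ is a finite map for general $y$.
\end{prop}

\begin{proof}
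Let $W$ be the normalization of the closure of the graph of $\Phi$. It contains $(X\times Y)\setminus D$ as an open subset, and the complement is the divisor $\kappa=0$. Let $E$ be a component of this divisor which dominates $Y$. We claim that $E$ is mapped to the hyperplane at infinity.

Suppose not. Then all the $z_j$ are regular at a general point of $E$, so $\pd'_j\kappa=z_j\kappa$ vanishes on $E$. Hence the image of $E$ in $X\times Y$ lies in
\[
S=\{\kappa=\pd'_1\kappa=\dots=\pd'_n\kappa=0\}.
\]
The fibre of $S$ over $x$ is the singular locus of a hyperplane section of $Y$, so it is finite. The image of $E$ has dimension at least $n$, because it dominates $Y$. Therefore $E$ dominates $X$ as well.

At a general point of $E$ both $W$ and $E$ are smooth, and $E\to X$ is a submersion. So there is a small disc through this point, transverse to $E$, on which $x$ is constant. On the disc the form
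\[
d\log\kappa=\sum z_j\,dw_j
\]
is holomorphic. But $\kappa$ has an isolated zero at the centre. This contradiction proves the claim.

Take $y$ outside the images of the components of $\kappa=0$ which do not dominate $Y$. By the claim, the preimage of $\C^n$ in the compact fibre $W_y$ is exactly $X\setminus D_y$. So $\Phi_y$ is a proper map of affine varieties, and hence it is finite.
\end{proof}

\begin{cor}\label{cell}
If in addition $X$ is of finite type, then $\Sigma=\emptyset$, and $X\setminus D_y\simeq\C^n$ for general $y$.
\end{cor}

\begin{proof}
A component of $\Sigma$ dominates $Y$. By proposition \ref{finite} the restriction of $\Phi$ to it is generically finite, and hence an immersion at a general point. The kernel of $d\Phi$ is the kernel of $(h_{ij})$ in $TX$. So this kernel is a line transverse to $\Sigma$. Applying the same argument to the conjugate component, we see that the kernel in $TY$ is transverse too. This contradicts lemma \ref{poles}, so $\Sigma$ is empty.

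Now $\Phi_y$ is a connected finite unramified cover of $\C^n$, hence an isomorphism.
\end{proof}

\subsection{Complete intersections}

A \textbf{standard quadric} is given by $\sum x_i^2=0$ in some orthonormal coordinates. We use the following theorem of Hano \cite{hano}: if the induced metric on a smooth complete intersection is Einstein, then it is a linear space or a quadric hypersurface in a linear space. We need it only for $n\ge3$.

\begin{theo}\label{ci}
A smooth complete intersection is of finite type if and only if it is a linear space or a standard quadric in its linear span.
\end{theo}

\begin{proof}
These submanifolds are of finite type by example \ref{flags} below. Conversely, let $X$ be of finite type and not linear. In its span it is cut out by equations of degrees $d_a\ge2$.

On the singular locus of a hyperplane section, the equation of the hyperplane gives a nowhere zero section of $N^*_X(1)=\bigoplus\mathcal O(1-d_a)$. This bundle has no nonzero section on a compact curve. So the singular locus is finite, and corollary \ref{cell} applies.

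If $n=1$, then $X$ is a Veronese curve by theorem \ref{curves}. Being a complete intersection, it is the Veronese conic, which is a standard quadric.

If $n=2$, then $X$ is rational, so by adjunction $\sum(d_a-1)\le2$. Thus $X$ is a quadric, a cubic or an intersection of two quadrics. Since $X\setminus D_y\simeq\C^2$, the Picard group is generated by the components of $D_y$, and there are at most four of them. The last two surfaces have Picard numbers $7$ and $6$. So $X$ is a quadric.

If $n\ge3$, then every $D_y$ is reduced and irreducible by the Lefschetz theorem, and so is the divisor of $\kappa$. The meromorphic section $\det(h_{ij})$ of $K_X\boxtimes K_Y$ has no zeros or poles outside $D$. So $\kappa^e\det(h_{ij})$ is a nowhere zero holomorphic section for some integer $e$. Such a section is the product of a section on $X$ and a section on $Y$. Taking $\pd\pd'\log$ we get $\operatorname{Ric}(h)=e\,h$. By Hano's theorem $X$ is a quadric.

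It remains to show that the quadric is standard when $n\ge2$. In suitable orthonormal coordinates it is $\sum q_ix_i^2=0$ with all $q_i>0$. The determinant of the pairing between the tangent spaces of $\hat X$ at $x$ and of $\hat Y$ at $y$ equals $\kappa^{n+1}\det(h_{ij})$. This pairing is degenerate exactly when $\sum q_i^2x_iy_i=0$. For fixed $y$ the last equation defines a reduced hyperplane section of $X$. It is contained in $D_y$, because $\Sigma$ is empty. So the two hyperplanes coincide, and every $y\in\hat Y$ is an eigenvector of $\operatorname{diag}(q_i^2)$. As $Y$ is irreducible and lies in no hyperplane, all the $q_i$ are equal.
\end{proof}

\section{Lie algebras}\label{lie}

In this section and the next, $g$ is a K\"ahler metric on $X$ such that
\begin{equation}\label{hyp}
\Box_g\Q\subset\Q,\qquad\text{and either $g=h$ or $X$ is compact.}
\end{equation}
Then there is a bilinear map $\Theta:V\times V^*\to\End V$ with
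\[
\Theta(x,x^*)=|x|^2\,\Box_g\Pi\qquad\text{for }x\in\hat X .
\]
It is unique by polarization, since $\hat X$ spans $V$. The matrix $\Box_g\Pi$ is Hermitian, so uniqueness gives
\begin{equation}\label{herm}
\Theta(x,v^*)^*=\Theta(v,x^*)\qquad\text{for }x,v\in V.
\end{equation}
Consider the Lie algebra of linear vector fields tangent to the cone:
\[
\g=\{C\in\End V:\ Cx\in\hat T_x\text{ for all }x\in\hat X\}.
\]

\begin{prop}\label{transitive}
For all $y\in V^*$ and $v\in V$, the endomorphism $x\mapsto\Theta(x,y)v$ belongs to $\g$. Moreover $\g x=\hat T_x$ for all $x\in\hat X$.
\end{prop}

\begin{proof}
By \eqref{box} the image of $\Theta(x,x^*)$ is $\hat T_x$. Let $\alpha(x)$ be a local holomorphic conormal vector of $\hat X$. Then $\alpha(x)\Theta(x,x^*)=0$. By polarization $\alpha(x)\Theta(x,y)=0$ for $y$ in an open subset of $\hat Y$, and by linearity for all $y\in V^*$. This is the first assertion. The second follows by taking $y=x^*$.
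\end{proof}

\begin{lem}\label{trace}
The function $\tau$ is constant.
\end{lem}

\begin{proof}
For $g=h$ we have $\tau=n$, so let $X$ be compact. By proposition \ref{transitive} and \eqref{herm}, at every point of $X\times Y$ the tensor $\Theta(x,y)$ lies in the product of the tangent spaces of the two cones. Its coefficients in the basis $\{x,\pd_ix\}\otimes\{y,\pd'_jy\}$ are holomorphic.

On the diagonal the coefficient of $\pd_ix\otimes\pd'_jy$ is $g^{ij}$. So $(g^{ij})$ extends to a holomorphic section of $TX\boxtimes TY$. By polarization $\Theta=\kappa\,\Box_g(x\otimes y/\kappa)$ everywhere. The coefficients of $\pd_ix\otimes y$ and of $x\otimes y$ show that
\begin{equation}\label{regular}
\sum_jg^{ij}\,\pd'_j\log\kappa\quad\text{and}\quad\kappa\,\Box_g(\kappa^{-1})\quad\text{are holomorphic.}
\end{equation}

At a general point of a component of $D$ write $\kappa=t^m$, where $t$ is a local equation and $m\ge1$. Let $l\ge0$ be the order of $\det(g^{ij})$ along $t=0$. By \eqref{regular},
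\begin{equation}\label{log}
\sum_jg^{ij}\pd'_jt=t\,v^i
\end{equation}
with $v^i$ holomorphic. Put $a=\sum v^i\pd_it$ and $b=\Box_gt$. Then
\[
\kappa\,\Box_g(\kappa^{-1})=\frac{m\big((m+1)a-b\big)}t,
\qquad
\tau=\Box_g\log\kappa=\frac{m(b-a)}t .
\]
The first expression is holomorphic, so $b=(m+1)a$ on $t=0$.

Since $g$ is K\"ahler, we have
\[
\sum_i\pd_ig^{ij}=\sum_ig^{ij}\,\pd_i\log\det(g^{rs})
\]
on the diagonal, and hence everywhere. Apply $\pd_i$ to \eqref{log} and sum over $i$. This gives $b+la=a$ on $t=0$. Therefore $(m+l)a=0$, and both $a$ and $b$ vanish on $t=0$.

Thus the meromorphic function $\tau$ on $X\times Y$ has no poles, and so it is constant.
\end{proof}

\begin{lem}\label{euler}
For a unit vector $p\in\hat X$ define $H_p\in\g$ by
\[
H_px=-\Theta(x,p^*)p-\tau x .
\]
Then $H_pp=0$ and $p^*H_p=0$. On $\hat T_p\cap p^\perp$ the map $H_p$ is the positive definite operator $\sum g^{ij}\xi_i\otimes\xi_j^*$, which is the identity if $g=h$.
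\end{lem}

\begin{proof}
From \eqref{box}, lemma \ref{trace} and polarization we obtain
\begin{align*}
\Theta(x,y)\,x&=-\tau\,y(x)\,x &&(x\in\hat X,\ y\in V^*),\\
y\,\Theta(x,y)&=-\tau\,y(x)\,y &&(x\in V,\ y\in\hat Y).
\end{align*}
These give $H_pp=0$ and $p^*H_p=0$. Put $y=p^*$ in the first identity and differentiate at $x=p$ in a direction $\xi\in\hat T_p\cap p^\perp$:
\[
\Theta(\xi,p^*)p+\Theta(p,p^*)\xi=-\tau\xi .
\]
Hence $H_p\xi=\Theta(p,p^*)\xi$, and the last assertion follows from \eqref{box}.
\end{proof}

\section{Unitary group}\label{unitary}

First we reduce to the compact case.

\begin{prop}\label{closure}
If $X$ is of linear type, then it is an open subset of a compact submanifold of linear type.
\end{prop}

\begin{proof}
For $C\in\g$ we have $[H_p,C]p=H_pCp$. By proposition \ref{transitive} and lemma \ref{euler}, the algebra $\g'=[\g,\g]+\C\Id$ therefore satisfies $\g'p=\hat T_p$ for all $p\in\hat X$. The derived algebra of a linear Lie algebra is algebraic \cite[cor.~7.9]{borel}. So $X$ is an open subset of an orbit of an algebraic group. Its Zariski closure $Z$ is thus irreducible of dimension $n$, and $\g$ is the Lie algebra of the stabilizer of $Z$.

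Put $P(x,y)=\Theta(x,y)+(n+1)\,x\otimes y$. By \eqref{box}, for a unit vector $x\in\hat X$ the matrix $P(x,x^*)$ is the orthogonal projection to $\hat T_x$. By polarization
\[
P(x,y)^2=y(x)P(x,y),\qquad\tr P(x,y)=(n+1)\,y(x)
\]
on $\hat X\times\hat Y$, and hence on its Zariski closure. So $P(x,x^*)$ has rank $n+1$ for every nonzero $x$ in the cone over $Z$. Its image lies in $\g x$ by proposition \ref{transitive}.

It follows that every orbit of the stabilizer in $Z$ has dimension $n$. So $Z$ is a single orbit, and in particular it is smooth. The equation defining $\Theta$ holds on all of $Z$ by real analyticity.
\end{proof}

From now on $X$ is compact. Let $G\subset\mathbf{GL}(V)$ be the identity component of its stabilizer. By proposition \ref{transitive} it acts transitively on $X$. By two standard facts (see for example \cite[\S8.1]{buczynski}), $G$ is then semisimple modulo scalars and $V$ is irreducible. So $X$ is the orbit of a highest weight line. We still have to relate $G$ to the scalar product and to the metric $g$.

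\begin{theo}\label{homogeneous}
The group $G_0=G\cap\mathbf U(V)$ is a maximal compact subgroup of $G$. It acts transitively on $X$ and preserves $g$.
\end{theo}

\begin{proof}
Fix a unit vector $p\in\hat X$, and filter $V^*\subset H^0(X,\mathcal O(1))$ by the order of vanishing at $[p]$. The transpose of $H_p$ preserves this filtration. Since $H_pp=0$, the $j$-th graded piece embeds equivariantly in $\operatorname{Sym}^j(\hat T_p/\C p)^*$. By lemma \ref{euler}, zero is therefore a simple eigenvalue of $H_p$, and all the other eigenvalues are positive. The right and left null vectors are $p$ and $p^*$. Hence
\[
\lim_{s\to+\infty}\exp(-sH_p)=p\otimes p^* .
\]

Let $X'$ be the closed orbit of $G$ in $\P(V^*)$. It has dimension $n$, as it corresponds to the opposite parabolic subgroup. It spans $\P(V^*)$, so there is $[y]\in X'$ with $y(p)\neq0$. Then $y\exp(-sH_p)$ tends to $y(p)p^*$, and so $[p^*]\in X'$. Thus $Y\subset X'$, and by dimension $Y=X'$.

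So $G$ preserves $Y$. For $C\in G$ and $x\in\hat X$ this says that $x^*C\in\hat Y$, that is, $C^*x\in\hat X$. Hence $G$ is closed under adjoints. Consequently $G_0$ is a maximal compact subgroup. It is connected, and it is transitive on the flag manifold $X$.

Finally, let $k\in G_0$. The metrics $g$ and $k^*g$ are cohomologous, so they differ by the complex Hessian $\varphi''$ of a real function $\varphi$. Since $k$ preserves $h$, the trace of $h$ with respect to either metric is the constant $\tau$. With $g_s=g+s\varphi''$ we get
\[
0=\int_0^1\frac d{ds}\tr(g_s^{-1}h)\,ds
=-\tr\Big(\Big(\int_0^1g_s^{-1}h\,g_s^{-1}ds\Big)\varphi''\Big).
\]
This is an elliptic equation for $\varphi$ with no terms of lower order. By the maximum principle $\varphi$ is constant, so $k^*g=g$.
\end{proof}

\section{More examples -- symmetric spaces}\label{examples}

\subsection{Digression on earlier work}\label{history}

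Submanifolds of finite type were introduced by B.-Y.~Chen; see \cite{chen}. The equation $\Delta x=Ax+B$ for Euclidean submanifolds was studied in \cite{dpv}, \cite{cp} and \cite{hv}, where it is solved for hypersurfaces.

Complex submanifolds of projective space were first considered from this point of view by Ros. For compact submanifolds the results of Ros \cite{ros1,ros2} and Udagawa \cite{udagawa} are as follows:
\begin{itemize}
\item those of type one are the linear spaces;
\item those of type two are the nonlinear Einstein submanifolds with parallel second fundamental form.
\end{itemize}
They are obtained from identities for the second fundamental form. Such identities become more complicated as the type grows.

A related question is whether a compact submanifold with Einstein induced metric is homogeneous. Besides complete intersections \cite{hano}, this is known for surfaces \cite{cl} and threefolds \cite{lee}. Polarization of the metric goes back to Calabi \cite{calabi}. The functions $z_j$ are the Bochner coordinates used by Hulin \cite{hulin}, and Lee \cite{lee} studies divisors on the graph of $\Phi$ in the Einstein case. For Legendrian varieties, a transitive Lie algebra is constructed out of quadrics in \cite[\S\S5--6]{buczynski}.

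\subsection{Homogeneous submanifolds}

\begin{ex}\label{flags}
Suppose that a compact subgroup $G_0\subset\mathbf U(V)$ is transitive on $X$. Then $\Q$ lies in finitely many isotypic components of $C^\infty(X)$. Each of them is finite dimensional and is preserved by $\Box$. So $X$ is of finite type.
\end{ex}

\begin{ex}\label{symmetric}
Suppose in addition that $X$ is a symmetric space of $G_0$. Then $C^\infty(X)$ is multiplicity free, so $\Box$ acts by a scalar on each irreducible summand of $\Q$. Thus $X$ is of linear type.
\end{ex}

The irreducible Hermitian symmetric spaces of compact type are listed in table \ref{list}. A \textbf{canonical embedding} of a product $X_1\times\dots\times X_r$ of such spaces is the embedding by a complete linear system $\mathcal O(k_1,\dots,k_r)$, with all $k_i\ge1$ and with the invariant scalar product.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
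\hline
space & group & $V$ for $\mathcal O(1)$\\
\hline
Grassmannian $Gr(k,m)$ & $\mathbf{SL}_m$ & $\Lambda^k\C^m$\\
quadric $Q^m$, $m\ge3$ & $\mathbf{SO}_{m+2}$ & $\C^{m+2}$\\
Lagrangian Grassmannian & $\mathbf{Sp}_{2m}$ & primitive part of $\Lambda^m\C^{2m}$\\
spinor variety & $\mathbf{Spin}_{2m}$ & half-spin representation\\
Cayley plane & $E_6$ & $\C^{27}$\\
Freudenthal variety & $E_7$ & $\C^{56}$\\
\hline
\end{tabular}
\caption{The irreducible factors and their smallest embeddings.}\label{list}
\end{table}

\section{Submanifolds of linear type}\label{final}

\subsection{Roots}

\begin{theo}\label{hss}
Let $X\subset\P(V)$ be compact, and let $g$ be any K\"ahler metric on $X$ with $\Box_g\Q\subset\Q$. Then $(X,g)$ is a Hermitian symmetric space of compact type, and the embedding is canonical.
\end{theo}

\begin{proof}
We use theorem \ref{homogeneous}. Fix a unit vector $p\in\hat X$ and a maximal torus of $G_0$ fixing $[p]$. The metric $g$ is invariant and $\Theta$ is unique, so $\Theta$ is equivariant under $G_0$. Hence $H_p$ commutes with the torus, and so it lies in the corresponding Cartan subalgebra.

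Let $R$ be the set of roots which do not belong to the stabilizer of $[p]$. The vectors $e_\alpha p$ for $\alpha\in R$ are a basis of $\hat T_p\cap p^\perp$, orthogonal for every invariant metric. Normalize the root vectors $e_\alpha$ by the Killing form. For an invariant K\"ahler metric the squared length of $e_\alpha p$ is then a linear function of $\alpha$ \cite[ch.~8]{besse}. Call this function $\lambda$ for $h$ and $\mu$ for $g$. Both are positive on $R$.

We have $H_pe_\alpha p=\alpha(H_p)e_\alpha p$. So lemma \ref{euler} says that
\[
\alpha(H_p)=\frac{\lambda(\alpha)}{\mu(\alpha)}\qquad\text{for all }\alpha\in R .
\]
Suppose that $\alpha,\beta\in R$ and that $\alpha+\beta$ is a root. Then $\alpha+\beta\in R$, and
\[
\frac{\lambda(\alpha)+\lambda(\beta)}{\mu(\alpha)+\mu(\beta)}
=\frac{\lambda(\alpha)}{\mu(\alpha)}+\frac{\lambda(\beta)}{\mu(\beta)} .
\]
This is impossible for positive numbers.

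Thus the parabolic subgroup has abelian unipotent radical. Equivalently, $X$ is a Hermitian symmetric space of $G_0$, and every invariant metric on it is symmetric. Since $V$ is irreducible, $V^*=H^0(X,\mathcal O(1))$ by the Borel--Weil theorem. The scalar product is invariant under $G_0$, so the embedding is canonical.
\end{proof}

\subsection{Berezin transforms}

Let $L$ be a positive Hermitian line bundle on a compact connected complex manifold $X$, and let $g$ be the K\"ahler metric given by its curvature. If $L^k$ is very ample, embed $X$ by its sections, with the $L^2$ scalar product. The \textbf{Berezin transform} is $B_kf=\tr(T_f\Pi)$, where
\[
T_f=\int_Xf\,\Pi\,\rho_k\,d\mathrm{vol}_g
\]
and $\rho_k>0$ is the Bergman density. For smooth $f$ one has
\begin{equation}\label{expansion}
B_lf=f+\frac cl\,\Box_gf+O(l^{-2})\qquad\text{as }l\to\infty,
\end{equation}
where $c\ne0$ is a normalizing constant \cite{ks}. On symmetric spaces the Berezin transforms commute with the Laplacian. Engli\v s \cite{englis} studied this property for plane domains. In the compact case a single transform already decides the matter.

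\begin{cor}
Let $L^k$ be very ample. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $B_k$ commutes with the Laplacian of $g$;
\item[(ii)] $B_k$ commutes with $B_l$ for infinitely many $l$;
\item[(iii)] $(X,g)$ is a Hermitian symmetric space of compact type.
\end{itemize}
\end{cor}

\begin{proof}
By polarization the values of $\Pi$ span $\End V$. So $f\mapsto T_f$ is onto, and the image of $B_k$ is $\Q$. Hence (i) gives $\Box_g\Q\subset\Q$. Under (ii) we have $B_l\Q\subset\Q$ for infinitely many $l$. As $\Q$ is finite dimensional, \eqref{expansion} again gives $\Box_g\Q\subset\Q$. In both cases theorem \ref{hss} yields (iii).

Under (iii) all these operators commute with the identity component of the isometry group. Since $C^\infty(X)$ is multiplicity free, they commute with each other.
\end{proof}

\subsection{Classification}

Proposition \ref{closure}, theorem \ref{hss} and example \ref{symmetric} together give the main result.

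\begin{theo}\label{main}
A connected complex submanifold of projective space satisfies $\Delta\Pi=A\Pi+B$ if and only if, up to a unitary transformation of its linear span, it is an open subset of a canonically embedded product of the following spaces:
\begin{itemize}
\item Grassmannians, including projective spaces;
\item quadrics;
\item Lagrangian Grassmannians;
\item spinor varieties;
\item the Cayley plane;
\item the Freudenthal variety.
\end{itemize}
\end{theo}

\begin{thebibliography}{99}

\bibitem{besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{buczynski} J.~Buczy\'nski, \emph{Properties of legendrian subvarieties of projective space}, arXiv:math/0503528.

\bibitem{cl} M.~Caib\u ar, A.~Loi, \emph{Projectively induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem{calabi} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).

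\bibitem{chen} B.-Y.~Chen, \emph{Total mean curvature and submanifolds of finite type}, 2nd ed., World Scientific, 2015.

\bibitem{cp} B.-Y.~Chen, M.~Petrovic, \emph{On spectral decomposition of immersions of finite type}, Bull. Austral. Math. Soc. 44 (1991).

\bibitem{dpv} F.~Dillen, J.~Pas, L.~Verstraelen, \emph{On surfaces of finite type in Euclidean 3-space}, Kodai Math. J. 13 (1990).

\bibitem{englis} M.~Engli\v s, \emph{Berezin transform and the Laplace--Beltrami operator}, Algebra i Analiz 7 (1995).

\bibitem{hano} J.~Hano, \emph{Einstein complete intersections in complex projective space}, Math. Ann. 216 (1975).

\bibitem{hv} T.~Hasanis, T.~Vlachos, \emph{Hypersurfaces of $E^{n+1}$ satisfying $\Delta x=Ax+B$}, J. Austral. Math. Soc. Ser. A 53 (1992).

\bibitem{hulin} D.~Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000).

\bibitem{ks} A.~Karabegov, M.~Schlichenmaier, \emph{Identification of Berezin--Toeplitz deformation quantization}, J. Reine Angew. Math. 540 (2001).

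\bibitem{lee} C.-H.~Lee, \emph{Projectively induced K\"ahler--Einstein metrics on compact threefolds}, arXiv:2612.40889.

\bibitem{ros1} A.~Ros, \emph{Spectral geometry of CR-minimal submanifolds in the complex projective space}, Kodai Math. J. 6 (1983).

\bibitem{ros2} A.~Ros, \emph{On spectral geometry of Kaehler submanifolds}, J. Math. Soc. Japan 36 (1984).

\bibitem{udagawa} S.~Udagawa, \emph{Spectral geometry of Kaehler submanifolds of a complex projective space}, J. Math. Soc. Japan 38 (1986).

\end{thebibliography}

\end{document}
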